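\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Jacobian ring of a weighted complete intersection]{On the Jacobian ring of a weighted complete intersection over a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be weighted homogeneous polynomials over a local ring $R$ and let $F=\sum y_jf_j$. Adolphson and Sperber computed the degree zero cohomology of the operator $dF\wedge$ for smooth complete intersections in ordinary projective space over a field. We compute it, as an $R$-module, for every quasi-smooth weighted complete intersection, with no condition on the characteristic. The torsion is given by explicit integers depending only on the weights and degrees. We also treat a range of nonzero degrees, show that no numerical formula exists in general outside that range, and prove a sharp vanishing theorem for arbitrary $f_1,\dots,f_r$.
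\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative local ring whose residue field $K$ has characteristic $\ell\geq 0$. Give the variables $x_1,\dots,x_n$ positive integral weights $w_1,\dots,w_n$, and let $f=(f_1,\dots,f_r)$ be weighted homogeneous elements of $R[x]$ of degrees $d_1,\dots,d_r\geq 1$. In new variables $y_1,\dots,y_r$, form
\[ F=y_1f_1+\cdots+y_rf_r. \]
We write $\Omega$ for the complex of differential forms of $R[x,y]$ over $R$ with differential $\partial\omega=dF\wedge\omega$. The module $H^{n+r}(\Omega)$ is a copy of the Jacobian ring of $F$. Assign bidegrees by
\begin{equation}
\deg x_i=\deg dx_i=(w_i,0),\qquad \deg y_j=\deg dy_j=(-d_j,1).
\end{equation}
A superscript $(q,p)$ denotes the component of bidegree $(q,p)$, and we call $q$ the first degree. We say that $f$ is {\it quasi-smooth\/} if the matrix $(\partial f_j/\partial x_i)$ has rank $r$ at every common zero of the $f_j$ in $\overline K{}^n\setminus\{0\}$.

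Adolphson and Sperber \cite[Theorem 1.6]{AS} determined $H^k(\Omega)^{(0,p)}$ when $R=K$, all $w_i=1$, $r<n$, and $f$ is quasi-smooth. In degrees $k<n+r-1$ they found only the multiples of the class of
\[ \xi=df_1\wedge\cdots\wedge df_r\wedge dy_1\wedge\cdots\wedge dy_r. \]
The dimensions of the other groups do not depend on $K$, with one exception: if $d_1\cdots d_r=0$ in $K$ and $2p=n+r$, then $H^{n+r}(\Omega)^{(0,p)}$ and $H^{n+r-1}(\Omega)^{(0,p-1)}$ each gain one dimension. This result is the algebraic basis of their work \cite{AS2} on zeta functions.

In characteristic zero the weighted case is well understood. The relation between the Jacobian ring and Hodge theory is treated by Dimca \cite{D}, Mavlyutov \cite{M} and Licht \cite{L}, and the graded modules of differential forms on the cone by Greuel and Hamm \cite{GH} and Flenner \cite[Section 8]{F}. For ordinary projective space, Br\"uckmann \cite{Br} computed the cohomology of twisted differential forms on smooth complete intersections, and Beauville \cite{Be} found the Hilbert series of the Jacobian ring of a smooth hypersurface whose degree is divisible by $\ell$. We know of no general computation when $\ell$ divides both weights and degrees, and none that gives the module structure over a ring.

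In this article we carry out the computation for all weights and all local rings. The exceptional case of \cite{AS} turns out to be the simplest instance of a torsion formula with one contribution for each prime power. To state it, put
\begin{equation}\label{Phi}
\Phi(z,t)=\prod_{i=1}^n\frac{z^{w_i}-t}{1-z^{w_i}}\;\prod_{j=1}^r\frac{t(1-z^{d_j})}{z^{d_j}-t}.
\end{equation}
Expand $\Phi$ at $t=0$ and at $t=\infty$, with coefficients in ${\bf Q}((z))$. Let $a^+(q,\nu)$ and $a^-(q,\nu)$ be the respective coefficients of $z^qt^\nu$, and define the finite sum
\begin{equation}\label{h}
h(q,p)=\sum_{\nu\leq p}\bigl(a^+(q,\nu)-a^-(q,\nu)\bigr).
\end{equation}
For a prime power $e>1$, let $n_e$ be the number of $w_i$ and $r_e$ the number of $d_j$ that are divisible by $e$. Let $h_e$ be the function \eqref{h} formed from these weights and degrees alone. Thus $h_e(q,p)=0$ if $r_e=0$ or $e\nmid q$. Given $(q,p)$, put $m=n+r-2p$ and
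\begin{equation}\label{kappa}
(\kappa_e,\rho_e)=\begin{cases}
\bigl(1,\,h_e(q,\frac{n_e+r_e-m-1}{2})\bigr) & \text{if $r_e\leq n_e+1$ and $n_e+r_e-m$ is odd,}\\
(r_e-n_e,\,1) & \text{if $r_e>n_e+1$ and $q=m=0$,}\\
(0,0) & \text{otherwise.}
\end{cases}
\end{equation}
Writing $\ell(e)$ for the prime dividing $e$, define
\begin{equation}\label{c}
c_i=c_i(q,p)=\prod_{e\,:\,\rho_e\geq i}\ell(e)^{\kappa_e}\qquad(i\geq 1).
\end{equation}
Almost all $c_i$ equal $1$. For an integer $c$, let $R[c]=\{a\in R\mid ca=0\}$.

\begin{theorem}\label{main}
Let $1\leq r<n$ and let $f$ be quasi-smooth. \\
{\bf (a)} $H^k(\Omega)^{(q,p)}=0$ if $p<r$, if $r<p<n$ and $k<n+r-1$, and if $p\geq n$ and $q>r-p$. \\
{\bf (b)} The module $H^{n+r}(\Omega)^{(q,r)}$ is free of rank $a^+(q,r)$. For $k<n+r-1$, the module $H^k(\Omega)^{(q,r)}$ is free of rank $(-1)^{n+r-k}a^-(q,n+2r-k)$. When $q=0$, the latter module has basis $[\xi]$ if $k=2r$ and is zero otherwise. \\
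{\bf (c)} Let $r<p\leq n$. Assume that $q(n+r-2p)\leq 0$, or that at most one $d_j$ is zero in $K$, or that $q\neq 0$ in $K$. Then
\begin{align}
H^{n+r}(\Omega)^{(q,p)}&\cong R^{h(q,p)}\oplus\bigoplus_i R/c_iR, \label{top}\\
H^{n+r-1}(\Omega)^{(q,p-1)}&\cong R^{h'}\oplus\bigoplus_i R[c_i], \label{next}
\end{align}
where $h'=h(q,p-1)$ if $p>r+1$ and $h'=h(q,r)-a^-(q,r+1)$ if $p=r+1$.
\end{theorem}

The assumption in (c) is automatic for $q=0$, so the theorem gives $H^k(\Omega)^{(0,p)}$ for all $k$ and $p$. With weights, the jump in dimension is unbounded and also occurs for odd $n+r$. For example, take a hypersurface of degree $2a$ with weights $(1,1,1,2,2,2)$. For $q=0$ and $p=3,4$, the second summand of \eqref{top} consists of $\binom{a-1}{2}$ copies of $R/2R$.

For ordinary projective space, and more generally for invertible weights, we can allow every $q$. If $\beta\in{\bf Z}_{\geq0}^r$ is nonzero, let $|\beta|=\sum\beta_j$, let $\sigma(\beta)$ be the number of nonzero $\beta_j$, and let $d_\beta=\gcd\{d_j\mid\beta_j\neq0\}$. Binomial coefficients $\binom ab$ are zero unless $0\leq b\leq a$.

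\begin{theorem}\label{unit}
Let $1\leq r<p\leq n$ and $m=n+r-2p$. Suppose that $f$ is quasi-smooth and $w_1\cdots w_n\neq0$ in $K$. Then \eqref{top} and \eqref{next} hold for all $q$, with the following list in place of the $c_i$. \\
{\bf (a)} For $q=0$, the list consists of $d_1\cdots d_r$ if $m=0$ and is empty otherwise. \\
{\bf (b)} For $q\neq0$, each $\beta\in{\bf Z}_{\geq 0}^r$ with $\sum\beta_jd_j=|q|$ contributes the integer $d_\beta$ with multiplicity
\[ \binom{\sigma(\beta)-1}{2|\beta|-\sgn(q)m}. \]
\end{theorem}

Taking $R=K$, $w_i=1$ and $q=0$ in these two theorems recovers \cite[Theorem~1.6]{AS}. Taking $r=1$ extends Beauville's formula to all weights.

\begin{corollary}\label{tjurina}
Let $\ell>0$, $n\geq2$, and let $f\in K[x]$ be a quasi-smooth polynomial of degree $d$. Let $e>1$ be the least power of $\ell$ such that $e\mid d$ and $n-n_e$ is odd. The Hilbert series of $K[x]/(f,\partial f/\partial x_1,\dots,\partial f/\partial x_n)$, multiplied by $z^{w_1+\cdots+w_n}$, is
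\[ \prod_{i=1}^n\frac{z^{w_i}-z^d}{1-z^{w_i}}+z^{d(n-n_e+1)/2}\prod_{i\,:\,e\mid w_i}\frac{z^{w_i}-z^d}{1-z^{w_i}}. \]
Hence the Tjurina number of $f$ is $\prod_i(d/w_i-1)+\prod_{e\mid w_i}(d/w_i-1)$. If there is no such $e$, the second term of each formula is omitted.
\end{corollary}

For $x_1^2+x_2^3+x_3^5$ this gives the familiar values $16,12,10$ in characteristics $2,3,5$.

For the vanishing statement we can drop quasi-smoothness altogether. Let $Z$ be the locus in ${\bf A}^{n+r}_K$ where $dF=0$, $x\neq0$ and $y\neq0$. It is empty exactly when $f$ is quasi-smooth. Put $k_0=n+r-1$ if $Z$ is empty and $k_0=n+r-\dim Z$ otherwise. In the second case $k_0\leq n+r-2$, since the torus defining the bigrading acts on $Z$ with two-dimensional orbits.

\begin{theorem}\label{sing}
Let $R=K$ and $1\leq r<n$, and let $f$ be arbitrary. For $k<k_0$, the space $H^k(\Omega)^{(0,p)}$ has basis $[\xi]$ if $(k,p)=(2r,r)$ and is zero otherwise. If all $w_i=1$ and $Z\neq\emptyset$, then $H^k(\Omega)^{(0,p)}\neq0$ for $k_0\leq k\leq n+r$ and all large $p$.
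\end{theorem}

Theorem \ref{main} does not cover every bidegree, and no formula in the weights, the degrees and the characteristic can do so. In section 6 we show that $\dim_KH^{n+r}(\Omega)^{(q,p)}$ can depend on $f$ when $p=n+1$, even over ${\bf C}$ with all $w_i=1$. It can also depend on $f$ when $q>0$, $n+r-2p=1$, and just one weight and two degrees are zero in $K$.

Our proofs use the Euler contraction $\theta$ and its description as a Koszul differential, both taken from \cite[Section 4]{AS}. Related Koszul bicomplexes are studied in \cite{HM,BV,IV}. The main step is Proposition~\ref{descent}. It identifies the complex with differential $\partial+\theta$ with a complex with differential $\partial+\ell\theta$, attached to the variables whose first degrees are divisible by $\ell$. This is a form of the localization at the zeros of a vector field due to Carrell and Lieberman \cite{CL}, and iterating it produces \eqref{c}. The shape of \eqref{c} is that of the formula proposed by Orlik \cite{O} for the homology of a weighted homogeneous link, but no topology is used here.

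\section{Local cohomology and the Jacobian ring}

In this section and the next, $n\geq 0$ and $r\geq0$ are arbitrary and $N=n-r$. Put $P=R[x,y]$. Let $\Gamma_y$ be the tensor product of the complexes $P\to P[1/y_j]$, placed in \v Cech degrees $0,\dots,r$. Let $C_y$ be the ordinary \v Cech complex of the open sets $y_j\neq0$. There is a distinguished triangle $\Gamma_y\to P\to C_y$. Define $\Gamma_x$ and $C_x$ in the same way. We denote tensor products over $P$ by juxtaposition and put
\[ T=C_y\Omega. \]
Note that $T=0$ if $r=0$.

In all these tensor products, a $(k-c)$-form of bidegree $(q,p-c)$ in \v Cech degree $c$ is assigned degree $k$ and bidegree $(q,p)$. The total differential, again written $\partial$, then raises both $k$ and $p$ by one. We have an exact sequence
\begin{multline}\label{les}
\cdots\to H^k(\Gamma_y\Omega)^{(q,p)}\to H^k(\Omega)^{(q,p)}\to\\ H^k(T)^{(q,p)}\to H^{k+1}(\Gamma_y\Omega)^{(q,p+1)}\to\cdots
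\end{multline}
and, after tensoring the triangle with $\Gamma_x$, an exact sequence
\begin{multline}\label{lesx}
\cdots\to H^k(\Gamma_x\Gamma_y\Omega)^{(q,p)}\to H^k(\Gamma_x\Omega)^{(q,p)}\to\\ H^k(\Gamma_xT)^{(q,p)}\to H^{k+1}(\Gamma_x\Gamma_y\Omega)^{(q,p+1)}\to\cdots.
\end{multline}

\begin{lemma}\label{mono}
{\bf (a)} If $H^k(\Gamma_y\Omega)^{(q,p)}\neq0$, then $q\geq0$, $p\leq r$ and $k\geq2p$. For $q=0$ the only nonzero group is $H^{2r}(\Gamma_y\Omega)^{(0,r)}\cong R$. \\
{\bf (b)} If $H^k(\Gamma_x\Omega)^{(q,p)}\neq0$, then $q\leq0$, $p\geq n$, $n\leq k\leq2p$ and $q\leq k-n-p$. For $q=0$ the only nonzero group is $H^{2n}(\Gamma_x\Omega)^{(0,n)}\cong R$. \\
{\bf (c)} $H^k(\Gamma_x\Gamma_y\Omega)=0$ for $k<n+r$. If $R=K$, then $H^k(\Gamma_x\Gamma_y\Omega)^{(q,p)}$ is dual to $H^{2n+2r-k}(\Omega)^{(-q,n+r-p)}$.
\end{lemma}

{\it Proof}. The complex $\Gamma_y$ has cohomology only in degree $r$, with basis the monomials in which all $y_j$ have negative exponents. Hence $\Gamma_y\Omega$ is quasi-isomorphic to a quotient complex lying in \v Cech degree $r$, which we call its monomial model. A basis of this model consists of the forms
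\begin{equation}\label{basis}
x^\alpha y^\beta\bigwedge_{i\in I}\frac{dx_i}{x_i}\wedge\bigwedge_{j\in B}\frac{dy_j}{y_j}
\end{equation}
with all $\alpha_i\geq0$, $\alpha_i>0$ for $i\in I$, all $\beta_j\leq0$, and $\beta_j<0$ for $j\notin B$. Such a form has
\[ k=r+|I|+|B|,\qquad q=\sum w_i\alpha_i-\sum d_j\beta_j,\qquad p=r+\sum\beta_j\leq|B|. \]
The inequalities in (a) follow. The equality $q=0$ forces $\alpha=0$, $\beta=0$, $I=\emptyset$ and $|B|=r$.

The monomial model of $\Gamma_x\Omega$ has as basis the forms \eqref{basis} with all $\alpha_i\leq0$, $\alpha_i<0$ for $i\notin I$, all $\beta_j\geq0$, and $\beta_j>0$ for $j\in B$. Now
\[ k=n+|I|+|B|,\qquad p=n+\sum\beta_j\geq n+|B|,\qquad q\leq-(n-|I|)-(p-n), \]
which gives (b) in the same way.

The monomial model of $\Gamma_x\Gamma_y\Omega$ lies in \v Cech degree $n+r$. Pair it with $\Omega$ by taking the coefficient of $\bigwedge_i dx_i/x_i\wedge\bigwedge_j dy_j/y_j$ in a wedge product. This pairing is perfect on components of complementary degrees, and $dF\wedge$ is self-adjoint up to sign. This proves (c).

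\medskip
Each of our complexes is the direct sum of the subcomplexes on which $q$ and
\[ \nu=p+n+r-k \]
are constant. We call these subcomplexes {\it strands}. In Euler characteristics, degree $k$ is counted with the sign $(-1)^{n+r-k}$.

\begin{lemma}\label{euler}
Let $R=K$. The $(q,\nu)$-strands of $\Omega$, $\Gamma_y\Omega$ and $T$ have Euler characteristics $a^+(q,\nu)$, $a^-(q,\nu)$ and $a^+(q,\nu)-a^-(q,\nu)$, respectively.
\end{lemma}

{\it Proof}. The strands of $\Omega$ and of the monomial model of $\Gamma_y\Omega$ have finite rank. Summing $(-1)^{n+r-k}z^qt^\nu$ over the monomial basis of $\Omega$ gives
\[ \prod_{i=1}^n\frac{z^{w_i}-t}{1-z^{w_i}}\;\prod_{j=1}^r\Bigl((tz^{-d_j}-t)\sum_{b\geq0}(tz^{-d_j})^b\Bigr), \]
the expansion of $\Phi$ at $t=0$. For $\Gamma_y\Omega$, each $\sum_{b\geq0}$ is replaced by $-\sum_{b<0}$, the signs coming from the \v Cech degree. This is the expansion at $t=\infty$. The assertion for $T$ follows from \eqref{les}.

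\begin{proposition}\label{low}
Let $R=K$. For $k<k_0$ we have $H^k(T)^{(q,p)}\cong H^k(\Gamma_x\Omega)^{(q,p)}$. If $f$ is quasi-smooth, then $\Gamma_xT\to T$ is a quasi-isomorphism.
\end{proposition}

{\it Proof}. The complex $C_xT$ has a finite filtration whose quotients are localizations of $\Omega$, placed in nonnegative \v Cech degrees. In each of them at least one $x_i$ and one $y_j$ are inverted. Such a localization is the Koszul complex, over a regular ring, on elements that define an open subset of $Z$. It is therefore acyclic if $Z=\emptyset$, and in general it has no cohomology below the codimension of $Z$ \cite[Theorem 17.4]{E}. The triangle $\Gamma_xT\to T\to C_xT$ gives the second assertion, and shows that $H^k(\Gamma_xT)\cong H^k(T)$ for $k<k_0$. For these $k$ we have $k+1<n+r$, so the first assertion follows from \eqref{lesx} and Lemma~\ref{mono}(c).

\medskip
{\it Proof of Theorem \ref{sing}}. Let $k<k_0$. Since $k<2n$, Proposition~\ref{low} and Lemma~\ref{mono}(b) show that $H^{k-1}(T)$ and $H^k(T)$ vanish in first degree $0$. By \eqref{les} and Lemma~\ref{mono}(a), the space $H^k(\Omega)^{(0,p)}$ is one-dimensional for $(k,p)=(2r,r)$ and zero otherwise.

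Suppose $2r<k_0$. The zero set of $f$ has dimension at least $N\geq1$. If the Jacobian matrix had rank less than $r$ at all its nonzero points, we would have $\dim Z\geq N+1$, that is, $k_0\leq2r-1$. So there is a zero $a\in\overline K{}^n$ at which the rank is $r$. Every coboundary vanishes at the point $(a,0)$, because $dF$ does. The cocycle $\xi$ does not vanish there, so $[\xi]\neq0$.

Now let all $w_i=1$ and let $\mathfrak p$ be the generic point of a component of $Z$ of codimension $k_0$. Then $\Omega_{\mathfrak p}$ is the Koszul complex on $n+r$ generators of an ideal of depth $k_0$ in a local ring. By \cite[Theorems 17.4 and 17.6]{E}, $H^k(\Omega)_{\mathfrak p}\neq0$ for $k_0\leq k\leq n+r$. Choose a bihomogeneous class $\omega\in H^k(\Omega)^{(q_1,p_1)}$ that is nonzero at $\mathfrak p$, and choose $x_iy_j\notin\mathfrak p$. For all large $b$, the class $x_i^{bd_j-q_1}y_j^b\omega$ is nonzero and has bidegree $(0,p_1+b)$. This proves the theorem.

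\begin{proposition}\label{support}
Let $R=K$ and let $f$ be quasi-smooth. \\
{\bf (a)} Suppose $H^k(T)^{(q,p)}\neq0$. If $k>n+r$, then $q\geq0$ and $p\leq r-1$. If $k<n+r-1$, then $q\leq0$ and $p\geq n$. In both cases $r\geq2$, and $q=0$ is possible only if $N\leq-2$. \\
{\bf (b)} Let $N\leq0$. Then $H^k(\Omega)\cong H^k(\Gamma_x\Omega)$. If $H^k(T)^{(q,p)}\neq0$, then $k-2p\geq1$ when $q>0$, and $k-2p\leq0$ when $q<0$. If $N\leq-2$, then $H^k(T)^{(0,p)}$ is one-dimensional for $(k,p)=(2n,n)$ and $(2r-1,r-1)$, and is zero otherwise. \\
{\bf (c)} For each $q$, the space $\bigoplus_{k,p}H^k(T)^{(q,p)}$ is finite-dimensional.
\end{proposition}

{\it Proof}. If $k>n+r$, then $H^k(T)^{(q,p)}$ embeds in $H^{k+1}(\Gamma_y\Omega)^{(q,p+1)}$ and Lemma~\ref{mono}(a) applies. Here $q=0$ forces $2r-1=k>n+r$. Also $r\geq2$, because $T^k=0$ for $k>n+2r-1$. If $k<n+r-1$, apply Proposition~\ref{low} and Lemma~\ref{mono}(b). Here $q=0$ forces $2n=k<n+r-1$, and $r\geq2$ because $k\geq n$. This proves (a).

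If $r\geq n$, a nonzero common zero of the $f_j$ would be an isolated point of the zero set, by the Jacobian criterion. This is impossible, since its orbit under the weighted action of ${\bf G}_m$ is a curve. Hence $C_x\Omega$ is acyclic and $H^k(\Omega)\cong H^k(\Gamma_x\Omega)$. The rest of (b) follows from \eqref{les} and Lemma~\ref{mono}.

The $P$-module $H^k(\Omega)$ is finitely generated and is killed by the Jacobian ideal of $F$, hence by $(x)^a(y)^a$ for some $a$. Only finitely many monomials of a given first degree lie outside this ideal. So $H^k(\Omega)$ is finite-dimensional in each first degree. The same is true of the monomial model of $\Gamma_y\Omega$, and (c) follows from \eqref{les}.

\section{The Euler contraction}

As in \cite[Section 4]{AS}, let $\theta$ be the $P$-linear antiderivation of $\Omega$ with
\[ \theta(dx_i)=w_ix_i,\qquad\theta(dy_j)=-d_jy_j. \]
We have $\theta^2=0$, and $\theta(dF)=0$ by Euler's relation. Extend $\theta$ to $T$ with the sign $(-1)^c$ in \v Cech degree $c$. It anticommutes with $\partial$, lowers $k$ by one, and preserves $(q,p)$. Call $k-2p$ the {\it total degree}. Both $\partial$ and $\theta$ lower it by one. So for every scalar $u$ and every $q$, the operator $\partial+u\theta$ makes the part $T^{(q)}$ of first degree $q$ into a chain complex, graded by total degree.

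\begin{lemma}\label{loc}
Let $V$ be a set of variables $x_i$, $y_j$ whose first degrees are units in the base ring. Let $\overline T$ be the complex formed from the remaining variables and the polynomial $F|_{V=0}$. Setting the variables in $V$ and their differentials equal to zero gives a quasi-isomorphism
\[ (T^{(q)},\partial+\theta)\to(\overline T{}^{(q)},\partial+\theta). \]
\end{lemma}

{\it Proof}. The complex $(\Omega,\theta)$ is a tensor product over $R$ of two-term complexes $R[v]\,dv\to R[v]$, one for each variable $v$. For $v\in V$ the differential sends $dv$ to a unit multiple of $v$, so evaluation at $v=0$ is a homotopy equivalence from this factor to $R$. Thus $(\Omega,\theta)\to(\overline\Omega,\theta)$ is a quasi-isomorphism of complexes of $P$-modules. The terms of $C_y$ are flat and $C_y\overline\Omega=\overline T$. Hence $(T,\theta)\to(\overline T,\theta)$ is a quasi-isomorphism in each bidegree.

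Now filter both sides of the asserted map by $p$. The differential on the associated graded complexes is $\theta$. The filtrations are finite in each total degree, because $k$ is bounded. The lemma follows.

\medskip
For the rest of this section the base ring is a Noetherian local domain $A\supseteq{\bf Z}$. Its fraction field is $L$, its residue field $K_0$ has characteristic $\ell$, and $f$ is quasi-smooth.

Recall that a bounded complex $C$ of free $A$-modules with finitely generated cohomology is homotopy equivalent to its minimal free resolution, which we call its {\it minimal model}. The differential of the minimal model is zero modulo the maximal ideal, so its term of degree $k$ is free of rank $\dim H^k(C\otimes K_0)$. This applies to the strands of $\Omega$ and $\Gamma_y\Omega$, and by \eqref{les} to those of $T$.

Fix $q$, and let $(M,\delta_0)$ be the direct sum of the minimal models of the strands of $T^{(q)}$. Write $M^{k,p}$ for its components and $M_m$ for its part of total degree $m$. We have
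\begin{equation}\label{rankM}
\rank M^{k,p}=\dim H^k(T\otimes K_0)^{(q,p)},
\end{equation}
so $M$ has finite rank by Proposition~\ref{support}(c). Choose inverse homotopy equivalences $\iota\colon M\to T^{(q)}$ and $\pi\colon T^{(q)}\to M$, and a homotopy $\eta$ with $\iota\pi=1+\partial\eta+\eta\partial$, all preserving strands. The operator $\theta\eta$ lowers $k$ by two, so it is nilpotent. In this situation the perturbation lemma \cite[Section 2]{C} states that, for $u\in A$,
\begin{equation}\label{delta}
\delta(u)=\delta_0+\sum_{i\geq1}u^i\delta_i,\qquad\delta_i=\pi(\theta\eta)^{i-1}\theta\iota,
\end{equation}
is a differential on $M$, and that $(M,\delta(u))$ is quasi-isomorphic to $(T^{(q)},\partial+u\theta)$. Each $\delta_i$ lowers the total degree by one and changes $k$ by $1-2i$.

Over $L$ we may take $V$ in Lemma~\ref{loc} to be the set of all variables. Then $\overline T=0$, and therefore
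\begin{equation}\label{exact}
(M\otimes L,\delta(1))\ \text{is exact.}
\end{equation}
If $\ell=0$, the same argument shows that $(M,\delta(1))$ is exact.

Suppose $\ell>0$. Let $f'$ consist of those $f_j$ with $\ell\mid d_j$, restricted to the subspace where $x_i=0$ for all $i$ with $\ell\nmid w_i$. Give $f'$ the weights $w_i/\ell$ and the degrees $d_j/\ell$. Let $(M',\delta'(u))$ be the complex \eqref{delta} attached to $f'$ and the first degree $q/\ell$. It is understood to be zero if $\ell\nmid q$.

\begin{proposition}\label{descent}
The system $f'$ is quasi-smooth, and $(M,\delta(1))$ is quasi-isomorphic to $(M',\delta'(\ell))$.
\end{proposition}

{\it Proof}. A weighted homogeneous polynomial whose degree is prime to $\ell$ vanishes on the subspace in question. So a nonzero common zero of $f'$ is a common zero of $f$. For the same reason, $\partial f_j/\partial x_i$ vanishes there when $\ell\mid d_j$ and $\ell\nmid w_i$. The rows of the Jacobian matrix with $\ell\mid d_j$ thus remain independent after the columns with $\ell\nmid w_i$ are deleted. This shows that $f'$ is quasi-smooth.

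Apply Lemma~\ref{loc} with $V$ the set of all variables of first degree prime to $\ell$. Then $\overline T$ is the complex attached to $f'$, with first degrees multiplied by $\ell$. The operator $\theta$ on it is $\ell$ times the Euler contraction of $f'$. This gives the second assertion.

\medskip
To use this proposition we need to know how $\delta(u)$ depends on $u$.

\begin{proposition}\label{pure}
Fix $m$ and let $\phi(u)\colon M_{m+1}\to M_m$ be the restriction of $\delta(u)$. \\
{\bf (a)} Suppose that $|m|\leq N+1$, or that $N\geq-1$ and $qm\leq0$, or that $r\leq1$. If $n+r-m$ is even, then $\phi(u)=\delta_0$. If $n+r-m$ is odd, then $\phi(u)=u\phi(1)$, and $\phi(1)$ has rank $h(q,\frac{n+r-m-1}{2})$ over $L$. \\
{\bf (b)} Suppose that $N\leq-2$ and $qm\leq0$. If $q=m=0$, then $\phi(u)=u^{-N}\phi(1)$, and $\phi(1)$ has rank one over $L$. Otherwise $\phi(u)=0$.
\end{proposition}

{\it Proof}. By \eqref{rankM} and Proposition~\ref{support}(a), a nonzero $M^{k,p}$ has total degree at least $N+3$ if $k>n+r$, and at most $-N-2$ if $k<n+r-1$. Together with the restrictions on $q$ and $r$ in that proposition, each hypothesis in (a) therefore implies that, for $M^{k,p}\neq0$,
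\begin{equation}\label{reg}
\begin{aligned}
k>n+r&\ \Longrightarrow\ k-2p>m+1,\\
k<n+r-1&\ \Longrightarrow\ k-2p<m.
\end{aligned}
\end{equation}
In particular only $k=n+r-1$ and $k=n+r$ occur in $M_m$ and $M_{m+1}$, and parity decides which. If $n+r-m$ is even, $\phi(u)$ raises $k$ by one and so equals $\delta_0$. If $n+r-m$ is odd, it lowers $k$ by one and so equals $u\delta_1$.

In the odd case write $m+1=n+r-2p_0$. By \eqref{exact},
\[ \rank\phi(1)=\sum_{k-2p\geq m+1}(-1)^{n+r-k}\rank M^{k,p}. \]
In terms of $\nu=p+n+r-k$, the condition of summation is $2(\nu-p_0)\leq n+r-k$. For $k=n+r-1$ or $n+r$, it is equivalent to $\nu\leq p_0$. For a nonzero component with $k>n+r$, it holds by \eqref{reg}, and then $\nu\leq p_0$. For a nonzero component with $k<n+r-1$, it fails by \eqref{reg}, and then $\nu>p_0$. So the sum is the total Euler characteristic of the strands with $\nu\leq p_0$. By Lemma~\ref{euler} this is $h(q,p_0)$.

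For (b) we use Proposition~\ref{support}(b). If $q>0$, then $m\leq0$ and $M_m=0$. If $q<0$, then $m\geq0$ and $M_{m+1}=0$. If $q=0$, then $M$ consists of the two modules $M_1=M^{2r-1,r-1}$ and $M_0=M^{2n,n}$, each of rank one. A map between them changes $k$ by $1+2N$, so only $\delta_{-N}$ contributes to $\delta(u)$. It is nonzero by \eqref{exact}.

\section{Computation of $H^{n+r}(\Omega)$ and $H^{n+r-1}(\Omega)$}

This section contains the proof of Theorem~\ref{main}, so we assume $1\leq r<n$. Consider the polynomial ring over ${\bf Z}$ on the coefficients of generic weighted homogeneous polynomials of degrees $d_1,\dots,d_r$. The given $f$ defines a homomorphism from this ring to $R$. Let $A$ be its localization at the inverse image of the maximal ideal. The residue field $K_0$ of $A$ embeds in $K$, so the generic system is quasi-smooth over $A$ and section 3 applies to it. Our complexes over $R$ arise from those over $A$ by extension of scalars, which preserves homotopy equivalences. Their cohomology is thus computed by tensoring the minimal models over $A$ with $R$.

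\medskip
{\it Proof of Theorem \ref{main}}(a). By the description of the ranks of a minimal model, it suffices to prove the vanishing over $K_0$. There $f$ is a regular sequence, since its zero set has dimension $N$. As in \cite[Section 3]{AS}, filter $\Omega$ by the number of factors $dx_i$. The graded differential is the wedge product with $\sum f_j\,dy_j$, and its cohomology is represented by multiples of $dy_1\wedge\cdots\wedge dy_r$. Hence
\begin{equation}\label{small}
H^k(\Omega)^{(q,p)}=0\quad\text{for $p<r$.}
\end{equation}
Over any base, \eqref{les} and Lemma~\ref{mono}(a) give
\begin{equation}\label{same}
H^k(\Omega)^{(q,p)}\cong H^k(T)^{(q,p)}\quad\text{for $p>r$.}
\end{equation}
The case $r<p<n$ now follows from Proposition~\ref{support}(a).

If $p\geq n$, then $H^{k+1}(\Gamma_x\Gamma_y\Omega)^{(q,p+1)}=0$ by Lemma~\ref{mono}(c) and \eqref{small}. By \eqref{lesx}, Proposition~\ref{low} and \eqref{same}, the space $H^k(\Omega)^{(q,p)}$ is then a quotient of $H^k(\Gamma_x\Omega)^{(q,p)}$. If it is nonzero, we have $k\leq n+r$, and Lemma~\ref{mono}(b) gives $q\leq r-p$.

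\medskip
{\it Proof of Theorem \ref{main}}(b). By \eqref{small}, the minimal model of the $(q,r)$-strand of $\Omega$ is a single free module in degree $n+r$. Its rank is $a^+(q,r)$ by Lemma~\ref{euler}.

Let $k<n+r-1$. By Proposition~\ref{support}(a), $M^{k',p}=0$ for $k'\leq k$ and $p\leq r$. Hence, over $R$ and over $K_0$,
\[ H^{k'}(\Gamma_y\Omega)^{(q,p)}\cong H^{k'}(\Omega)^{(q,p)}\quad\text{for $k'\leq k$ and $p\leq r$.} \]
Consider the strand of $\Gamma_y\Omega\otimes K_0$ through the position $(k,r)$. It has $\nu=n+2r-k$. It has no cohomology with $p<r$ by \eqref{small}, and none with $p>r$ by Lemma~\ref{mono}(a). The corresponding minimal model is therefore a single free module, of rank $(-1)^{n+r-k}a^-(q,n+2r-k)$. In particular the formation of $H^k(\Omega)^{(q,r)}$ commutes with passage to the residue field. The assertion for $q=0$ follows from Theorem~\ref{sing} and Nakayama's lemma.

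\medskip
For part (c) we need some linear algebra over $A$. Let $(c_i)$ be a list of positive integers, almost all equal to $1$. Say that an $A$-module has {\it type\/} $(c_i)$ if it is the direct sum of $\bigoplus A/c_iA$ and a free module of finite rank. Entries that are units in $A$ play no role.

\begin{lemma}\label{type}
{\bf (a)} Suppose that the cokernel of a map of finite free $A$-modules has type $(c_i)$. Then in suitable bases its matrix is rectangular diagonal, and the diagonal entries are the nonunits among the $c_i$ together with ones and zeros. \\
{\bf (b)} Let $C$ and $C'$ be quasi-isomorphic bounded chain complexes of finite free $A$-modules. If the cokernel of $C'_{m+1}\to C'_m$ has type $(c_i)$, so does that of $C_{m+1}\to C_m$.
\end{lemma}

{\it Proof}. Over a local ring, two surjections from a finite free module onto the same module differ by an automorphism of the free module. Apply this first to the cokernel and then to the image of the given map. It follows that the map is determined, up to changes of basis, by its cokernel and the two ranks. This proves (a).

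In (b), each complex is the direct sum of a minimal complex and a split exact one, and the two minimal complexes are isomorphic. So the two cokernels become isomorphic after adding free summands. The cokernel for $C$ therefore has torsion submodule $\bigoplus A/c_iA$, and its quotient by this submodule is projective, hence free.

\medskip
Now fix $q$ and $p$ with $r<p\leq n$, and put $m=n+r-2p$. Let $Q$ be the cokernel of $\delta(1)\colon M_{m+1}\to M_m$.

\begin{lemma}\label{reduce}
We have $H^{n+r}(\Omega)^{(q,p)}\cong Q\otimes_AR$ and $\dim_LQ\otimes L=h(q,p)$. If $Q$ has type $(c_i)$ for some list $(c_i)$, then \eqref{top} and \eqref{next} hold with that list.
\end{lemma}

{\it Proof}. By Proposition~\ref{support}(a), the nonzero components of $M$ with $k>n+r$ have $\nu\leq r-2$, and those with $k<n+r-1$ have $\nu\geq n+2$. Also $-N\leq m\leq N-2$, so Proposition~\ref{pure}(a) and \eqref{reg} apply to $m-1$, $m$ and $m+1$. The minimal model of the $(q,p)$-strand of $T$ is therefore
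\[ M_{m+1}=M^{n+r-1,p-1}\xrightarrow{\ \delta_0\,=\,\delta(1)\ }M^{n+r,p}=M_m. \]
With \eqref{same}, this gives the first assertion.

By \eqref{exact}, the cokernel of this map over $L$ has dimension equal to the rank of $M_m\to M_{m-1}$, which is $h(q,p)$. Its kernel has dimension equal to the rank of $M_{m+2}\to M_{m+1}$, which is $h(q,p-1)$. If $Q$ has type $(c_i)$, diagonalize the map by Lemma~\ref{type}(a) and tensor with $R$. By \eqref{same} we obtain \eqref{top}, and also \eqref{next} when $p>r+1$.

For $p=r+1$ use instead the $(q,r+1)$-strand of $\Omega$. By \eqref{small} its minimal model has two terms, and by \eqref{same} the cokernel of its differential is $Q$. So this differential is diagonal with the same nonzero nonunit entries. By Lemma~\ref{euler}, its kernel has rank
\[ h(q,r+1)-a^+(q,r+1)=h(q,r)-a^-(q,r+1). \]
This gives \eqref{next} for $p=r+1$.

\medskip
{\it Proof of Theorem \ref{main}}(c). We must show that $Q$ has the type \eqref{c}. If $\ell=0$, then $(M,\delta(1))$ is exact, so $Q$ is free. All $c_i$ are units in this case, and we are done. Suppose $\ell>0$. Only the powers $e$ of $\ell$ then matter in \eqref{c}.

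Put $f^{(0)}=f$ and $f^{(s+1)}=(f^{(s)})'$. Let $M^{(s)}$ be the complex attached to $f^{(s)}$ and the first degree $q/\ell^s$, and let $\phi_s(u)\colon M^{(s)}_{m+1}\to M^{(s)}_m$ be its differential. Here $m$ is the same for all $s$. For $s\geq1$ and $e=\ell^s$, the system $f^{(s)}$ consists of $r_e$ polynomials in $n_e$ variables. Its function \eqref{h} takes the value $h_e(q,p_0)$ at $(q/e,p_0)$. We claim that
\begin{equation}\label{claim}
\phi_s(u)=u^{\kappa_e}\phi_s(1),\quad\text{and}\quad\rank\phi_s(1)=\rho_e\ \text{ if $\kappa_e>0$.}
\end{equation}
If $e\nmid q$, then $M^{(s)}=0$ and $\rho_e=0$. This covers the case $q\neq0$ in $K$. If $e\mid q$, the hypothesis of the theorem gives $qm\leq0$ or $r_e\leq1$. Then \eqref{claim} is Proposition~\ref{pure} for $f^{(s)}$: use part (a) if $r_e\leq n_e+1$ and part (b) otherwise.

Let $\lambda_i(s)$ be the sum of the $\kappa_e$ over the powers $e>\ell^s$ of $\ell$ with $\rho_e\geq i$. It is nonincreasing in $i$. We show by descending induction on $s$ that the cokernel of $\phi_s(1)$ has type $(\ell^{\lambda_i(s)})_i$. For large $s$ no $d_j$ is divisible by $\ell^s$, so $M^{(s)}=0$ and all $\lambda_i(s)=0$.

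Assume the assertion for some $s\geq1$, and put $e=\ell^s$. If $\kappa_e=0$, then $\phi_s(\ell)=\phi_s(1)$ and $\lambda_i(s-1)=\lambda_i(s)$. If $\kappa_e>0$, then $\phi_s(1)$ is diagonal of rank $\rho_e$, by Lemma~\ref{type}(a) and \eqref{claim}. It follows that
\begin{equation}\label{nested}
\lambda_i(s)=0\quad\text{for $i>\rho_e$,}
\end{equation}
and that the nonzero diagonal entries are the $\ell^{\lambda_i(s)}$ with $1\leq i\leq\rho_e$. The nonzero entries of $\phi_s(\ell)=\ell^{\kappa_e}\phi_s(1)$ are then the $\ell^{\lambda_i(s-1)}$ with $1\leq i\leq\rho_e$. In both cases the cokernel of $\phi_s(\ell)$ has type $(\ell^{\lambda_i(s-1)})_i$. By Proposition~\ref{descent} and Lemma~\ref{type}(b), so does the cokernel of $\phi_{s-1}(1)$. This completes the induction.

Finally, $\ell^{\lambda_i(0)}$ is the largest power of $\ell$ dividing $c_i$. Hence $Q$ has type $(c_i)$, and Lemma~\ref{reduce} finishes the proof of Theorem~\ref{main}.

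\section{Hypersurfaces and the case of invertible weights}

When $r=1$ and $d_1=d$, the function $h$ has a closed form. Put $G(t)=\prod_i(z^{w_i}-t)/(1-z^{w_i})$, a polynomial in $t$. The difference of the two expansions of $\Phi$ is
\[ G(t)\,t(z^{-d}-1)\sum_{b\in{\bf Z}}(tz^{-d})^b=G(z^d)(1-z^d)\sum_{b\in{\bf Z}}t^bz^{-db}. \]
Adding the coefficients of $t^\nu$ for $\nu\leq p$ gives, for any $n\geq0$,
\begin{equation}\label{hyp}
\sum_qh(q,p)z^{q+pd}=\prod_{i=1}^n\frac{z^{w_i}-z^d}{1-z^{w_i}}.
\end{equation}

{\it Proof of Corollary \ref{tjurina}}. The component of degree $q+2d-\sum w_i$ of the algebra in question is $H^{n+1}(\Omega)^{(q,2)}$. Theorem~\ref{main}(c) applies for all $q$, since $r=1$. So the dimension is $h(q,2)$ plus the number of $i$ with $\ell\mid c_i$.

A power $e'$ of $\ell$ can contribute to \eqref{c} only if $e'\mid d$ and $n-n_{e'}$ is odd. Among these powers, $\rho_{e'}$ is nonincreasing in $e'$ by \eqref{nested}. The required number is therefore zero if $e$ does not exist, and otherwise it is
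\[ \rho_e=h_e\bigl(q,\,2-\tfrac{n-n_e+1}{2}\bigr). \]
Multiply by $z^{q+2d}$, sum over $q$, and apply \eqref{hyp} to $h$ and to $h_e$. This gives the Hilbert series. The Tjurina number is its value at $z=1$.

\medskip
{\it Proof of Theorem \ref{unit}}. Let $q=0$. If $\ell=0$, all positive integers are units and Theorem~\ref{main} gives the result. If $\ell>0$, then $n_e=0$ for every power $e>1$ of $\ell$. When $r_e=1$, formula \eqref{hyp} shows that $h_e(0,p_0)$ is $1$ for $p_0=0$ and is zero otherwise. So whenever $r_e\geq1$, we have $(\kappa_e,\rho_e)=(r_e,1)$ if $m=0$ and $\rho_e=0$ if $m\neq0$. The sum of the $r_e$ over the powers of $\ell$ is the exponent of $\ell$ in $d_1\cdots d_r$. Thus (a) follows from Theorem~\ref{main}(c).

Let $q\neq0$, and work over the ring $A$ of section 4. By Lemma~\ref{reduce} it suffices to find the type of $Q$. Apply Lemma~\ref{loc} with $V=\{x_1,\dots,x_n\}$. Then $\overline\Omega$ is the complex of forms in $y$ alone, and $\partial$ reduces on $\overline T$ to the \v Cech differential. Consequently $(M,\delta(1))$ is quasi-isomorphic to the part of first degree $q$ of $(\overline\Omega,\theta)$ if $q<0$. If $q>0$, it is quasi-isomorphic to the part of first degree $q$ of the monomial model of $\Gamma_y\overline\Omega$, placed in \v Cech degree $r-1$, with differential $\theta$.

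These complexes split according to the exponent of $y$ in \eqref{basis}. That exponent is $-\sgn(q)\beta$, where $\beta\in{\bf Z}_{\geq0}^r$ and $\sum\beta_jd_j=|q|$. Fix $\beta$, let $S$ be its support, and put $\sigma=|S|$. If $q<0$, the basis elements are indexed by the sets $B\subseteq S$. If $q>0$, they are indexed by the sets $B$ containing the complement of $S$. In both cases the summand is, up to signs, the Koszul complex on the integers $d_j$, $j\in S$, with Koszul degree $i=|B\cap S|$.

This Koszul complex is isomorphic to the one on $(d_\beta,0,\dots,0)$. So its cokernel in Koszul degree $i$ has the type consisting of $\binom{\sigma-1}{i}$ copies of $d_\beta$. If $q<0$, the total degree is $i-2|\beta|$. If $q>0$, it is
\[ \bigl((r-\sigma+i)+(r-1)\bigr)-2\bigl(r-1-|\beta|\bigr)=i-\sigma+1+2|\beta|. \]
Total degree $m$ thus corresponds to $i=2|\beta|+m$ in the first case and to $\sigma-1-i=2|\beta|-m$ in the second. Part (b) now follows from Lemma~\ref{type}(b).

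\medskip
{\it Remark}. Theorem~\ref{unit} gives torsion in bidegree $(r-n,n)$ when $n-r$ is even and some $d_j=2$. For instance, if $f=x_1x_2+x_3^2$ in characteristic $2$, the class of $x_3y^2\,dx_1\wedge dx_2\wedge dx_3\wedge dy$ is nonzero. This one bidegree should therefore be excluded from Proposition 3.6 of the arXiv version of \cite{AS}. The main theorem of that paper is not affected.

\section{The remaining bidegrees}

Here $R=K$, $1\leq r<n$, and $f$ is quasi-smooth. For $p\leq n$ there is still an exact formula without the assumption of Theorem~\ref{main}(c), but it involves the system $f'$ of section 3 and not only its weights and degrees.

\begin{proposition}\label{general}
Let $\ell>0$, $r<p\leq n$ and $m=n+r-2p$. Let $T'$ be the complex attached to $f'$ over $K$. For every $q$,
\[ \dim_KH^{n+r}(\Omega)^{(q,p)}=h(q,p)+\sum_{k-2p'\leq m}(-1)^{m-k}\dim_KH^k(T')^{(q/\ell,\,p')}. \]
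\end{proposition}

{\it Proof}. Use the ring $A$ of section 4. Let $t_j$ be the rank of $\delta(1)\colon M_{j+1}\to M_j$ over $L$ minus its rank over $K$. By Lemma~\ref{reduce}, the left-hand side is $h(q,p)+t_m$. By \eqref{exact}, the homology of $(M\otimes K,\delta(1))$ in degree $j$ has dimension $t_j+t_{j-1}$. By Proposition~\ref{descent} this dimension is also $\rank M'_j$, because $\delta'(\ell)$ is zero over $K$. Hence $t_m=\sum_{j\leq m}(-1)^{m-j}\rank M'_j$, and we conclude by \eqref{rankM}.

\begin{proposition}
Let $K$ be algebraically closed of characteristic $2$. Take the weights $(1,1,1,1,2)$ and the degrees $(2,4)$. Let $f_1=\alpha x_5+x_1x_2+x_3x_4$ with $\alpha\in\{0,1\}$, and let $f_2$ be general. Then $f$ is quasi-smooth, and
\[ \dim_KH^7(\Omega)^{(2,3)}=\begin{cases}h(2,3)&\text{if $\alpha=1$,}\\ h(2,3)+1&\text{if $\alpha=0$.}\end{cases} \]
\end{proposition}

{\it Proof}. On each chart $x_i=1$ with $i\leq4$, the hypersurface $f_1=0$ is smooth. The forms of degree $4$ restrict to a linear system containing $1$ and all the coordinates, so Bertini's theorem applies on these charts. The coefficient of $x_5^2$ in $f_2$ is nonzero, so there is no nonzero common zero on the $x_5$-axis. Thus $f$ is quasi-smooth.

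Up to a scalar, $f'=(\alpha x_5,x_5^2)$, where $x_5$ now has weight one. Apply Proposition~\ref{general} with $(q,p)=(2,3)$, so that $m=1$ and $q/\ell=1$. By Proposition~\ref{support}(b), only terms with $k-2p'=1$ contribute. By the same proposition and Lemma~\ref{mono}(b), the complex of forms $\Omega'$ of $f'$ is acyclic in first degree $1$. So by \eqref{les} the sum is the dimension of the cohomology of $\Gamma_y\Omega'$ in first degree $1$ and total degree $0$.

The monomial model of $\Gamma_y\Omega'$ is zero in negative total degrees. In total degree $0$ it is $K[x_5]\,dy_1\wedge dy_2/y_1y_2$, and the coboundaries there are given by the ideal $(\alpha x_5,x_5^2)$. The part of degree one of the quotient is zero if $\alpha=1$ and is one-dimensional if $\alpha=0$. This proves the proposition.

\medskip
Finally we show that the bound $p\leq n$ is needed in both \eqref{top} and \eqref{next}.

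\begin{proposition}
Let $K={\bf C}$, $n\geq3$, $r=2$, all $w_i=1$, and $d_1=d_2=d\geq3$. Put $q=1-n-d$. Let $\epsilon(f)$ be the codimension of the span of the $\partial f_j/\partial x_i$ in the space of forms of degree $d-1$. Then
\begin{align*}
\dim H^{n+1}(\Omega)^{(q,n)}&=h(q,n)+\epsilon(f),\\
\dim H^{n+2}(\Omega)^{(q,n+1)}&=h(q,n+1)+\epsilon(f).
\end{align*}
The number $\epsilon(f)$ is not constant on the set of quasi-smooth $f$.
\end{proposition}

{\it Proof}. Apply section 3 with $A={\bf C}$, so that $\delta_0=0$. Since $q<0$, we have $M^{k,p}\cong H^k(\Omega)^{(q,p)}$ by \eqref{les}. By Proposition~\ref{low} and Lemma~\ref{mono}(b), only $n\leq k\leq n+2$ can occur. Hence $\delta(1)=\delta_1$, which preserves $p$, and \eqref{exact} gives an exact sequence
\[ 0\to M^{n+2,n}\to M^{n+1,n}\to M^{n,n}\to0. \]
The first term has dimension $h(q,n)$ by Theorem~\ref{main}. By Proposition~\ref{low}, the last is $H^n(\Gamma_x\Omega)^{(q,n)}$. This is the space of elements of degree $q$ in $H^n_{(x)}({\bf C}[x])$ that are killed by all $f_j$ and all $\partial f_j/\partial x_i$. It is dual to the part of degree $-q-n=d-1$ of ${\bf C}[x]/(f_j,\partial f_j/\partial x_i)$, so it has dimension $\epsilon(f)$. This proves the first formula.

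By Theorem~\ref{main}(a) and (b), and since $a^-(q,\nu)=0$ for $q<0$, the $(q,n+1)$-strand of $\Omega$ has no cohomology other than the two spaces in the statement. Its Euler characteristic is $h(q,n+1)-h(q,n)$. This gives the second formula.

The pair $f_1=\sum x_i^d$, $f_2=\sum i\,x_i^d$ is quasi-smooth, and its partial derivatives span a space of dimension $n$. The condition that this span have dimension greater than $n$ is Zariski open, and it holds for the pair $(\sum x_i^d,\,x_1^{d-1}x_2)$. It therefore holds for a general quasi-smooth pair, which has a smaller value of $\epsilon(f)$.

\end{document}
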